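# Dimension is linear in height for posets with planar cover graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every poset of height $h$ with a planar cover graph has dimension $O(h)$. This is optimal up to the constant, improves the bound $O(h^3)$ of Gorsky and Seweryn, and answers a question of Joret, Micek and Wiechert. For posets with planar diagrams we obtain the bound $30h+180$.

## 1. Introduction

Joret, Micek and Wiechert [JMW] proved that a poset of height $h$ with a planar *diagram* has dimension at most $192h+96$. Blake, Hodor, Micek, Seweryn and Trotter [PD2] lowered the coefficient to $96$, and state that a finer analysis of their proof gives $48$.

It was left open in [JMW] whether a linear bound holds when only the *cover graph* is planar. In this setting Streib and Trotter [ST] bounded dimension by a function of height. Kozik, Micek and Trotter [KMT] proved the bound $O(h^6)$, and Gorsky and Seweryn [GS] proved $O(h^3)$. The best lower bound is $2h-2$ [JMW]. We determine the order of growth, and also improve the bound for diagrams.

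**Theorem 1.** Every poset of height $h$ with a planar cover graph has dimension at most $1664h+448$.

**Theorem 2.** Every poset of height $h$ with a planar diagram has dimension at most $\min\{42h+30,\ 30h+180\}$.

We use the unfolding of [ST], and Section 2 works with two trees in the "doubly exposed" setting of [KMT]. The two orders, the hiding relation and the parity reduction of Section 3 adapt the leftmost and rightmost paths, shadows and addresses of [BMT, PD1]. The main new ingredients are the colouring in Lemma 3 and the two layerings of Section 5.

### Conventions and cited results

Digraphs are finite and acyclic. Write $u\le v$ if there is a directed path from $u$ to $v$, and put $U(a)=\{v:a\le v\}$. A *pair* is an ordered pair $(a,b)$ with $a\not\le b$.

A *cycle* always means a strict alternating cycle: pairs $(a_i,b_i)$, $i\in\mathbb Z_n$, $n\ge2$, with $a_j\le b_i$ exactly when $j=i+1$. Cycles of graphs are called *circuits*.

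For a set $I$ of pairs, $\dim(I)$ is the least number of colours in a colouring of $I$ with no monochromatic cycle. If $I$ is partitioned and every cycle lies in one part, we say that cycles are *confined* to the parts. Then $\dim(I)$ is the largest dimension of a part.

We assume $h\ge2$ and use the following results.

* **(E1)** [TM] A set of incomparable pairs can be reversed by one linear extension if and only if it contains no cycle.
* **(E2)** [JMW, Lemma 8] For every poset $P$ there is a poset $Q$ of the same height, whose cover graph arises from that of $P$ by adding vertices of degree one, with $\dim(P)\le\dim(\mathrm{Min}(Q),\mathrm{Max}(Q))$. The right side is the dimension of the set of incomparable (minimal, maximal) pairs, or $1$ if there are none. If $P$ has a planar diagram, so does $Q$.
* **(E3)** (Used only for Theorem 2.) Consider a planar diagram of height at most $h$, an element $x$ on its exterior face, and a set $I$ of incomparable (minimal, maximal) pairs $(a,b)$ with $x\le b$. Let $g(h)$ be the largest possible value of $\dim(I)$. Then $g(h)\le6h+3$ [JMW, Lemma 9]. Also, for $n\ge3$, either $\dim(I)\le4n+24$ or the poset contains the Kelly poset of order $n$ [PD2, Lemma 7]. That poset has a chain of $n$ elements, so $g(h)\le4h+28$.

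## 2. Doubly exposed pairs

**Lemma 3.** Let $\sim$ be a relation between finite linearly ordered sets of *rows* and *columns* such that
$$a<a',\quad b<b',\quad a\sim b',\quad a'\sim b\quad\Longrightarrow\quad a\sim b\ \text{ or }\ a'\sim b'.\tag{1}$$
Suppose that every *standard example*, meaning rows $a_1,\dots,a_n$ and columns $b_1,\dots,b_n$ with $a_i\sim b_j\iff i\ne j$, has $n\le s$. Then the pairs $(a,b)$ with $a\not\sim b$ have an $s$-colouring with no monochromatic cycle, where cycles are defined using $\sim$.

*Proof.* For two such pairs write $(a,b)\prec(a',b')$ if $b<b'$, $a\sim b'$ and $a'\sim b$. By (1) this forces $a'<a$, and two more applications of (1) show that $\prec$ is transitive. Let $f(p)\le s$ be the size of a largest $\prec$-chain ending at $p$.

A *ladder* for $(a,b)$ consists of rows $a=v_0<\dots<v_{k-1}$ and columns $c_1<\dots<c_k=b$, where $k\ge1$ and $v_r\sim c_{r'}\iff r=r'$. Its *value* is $\min_r f(v_r,c_{r+1})$. Colour each pair by the largest value of a ladder for it.

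Suppose a cycle has colour $t$. Number its columns $q_1<\dots<q_n$, and its rows so that $a_i\sim q_j\iff i=j$. By (1), $a_1<\dots<a_n$. Its pairs are $(a_i,q_{\pi(i)})$ for a cyclic permutation $\pi$.

Consider $i$ with $j=\pi(i)<i$, and fix a ladder of value $t$ for $(a_i,q_j)$. For $j\le x\le i$ let $\rho_i(x)$ be the largest $r$ with $a_x\sim c_r$, or $0$ if there is none. Thus $\rho_i(j)=k>0=\rho_i(i)$. We claim that
$$j\le x<y\le i,\quad \rho_i(x)>\rho_i(y)\quad\Longrightarrow\quad f(a_x,q_y)>t.\tag{2}$$

Put $r=\rho_i(y)$, $v=v_r$ and $c=c_{r+1}$, so that $c<q_y$. We have $a_x\sim c$. This is clear if $\rho_i(x)=r+1$, and otherwise follows from (1) applied to the rows $a_x<v_{r+1}$ and the columns $c<c_{\rho_i(x)}$.

If $v\sim q_y$, then $(v,c)\prec(a_x,q_y)$, which gives (2). Otherwise $a_y<v$. For any $(a,b)\prec(v,c)$, applying (1) to $a_y<v$ and $b<q_y$ gives $a_y\sim b$, so $(a,b)\prec(a_y,c)$. Hence $f(a_y,c)\ge t$. Since $(a_y,c)\prec(a_x,q_y)$, (2) follows.

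Call $(x,y)$ *good* if it satisfies the hypothesis of (2) for some $i$. If $(x,y)$ is good and $x<z<y$, then $(x,z)$ or $(z,y)$ is good. The transitive closure $\sqsubset$ of goodness inherits this property. We therefore obtain a linear order on $\{1,\dots,n\}$ by declaring, for $x<y$, that $x$ precedes $y$ exactly when $x\sqsubset y$.

Whenever $\pi(i)<i$, the index $\pi(i)$ precedes $i$. Not every index can be preceded by its image, so $x\sqsubset\pi(x)$ for some $x$. Take $x=x_0<\dots<x_k=\pi(x)$ with each $(x_r,x_{r+1})$ good. By (2), the rows $a_{x_r}$ and columns $q_{x_{r+1}}$, $0\le r<k$, form a ladder of value greater than $t$ for $(a_x,q_{\pi(x)})$. This is a contradiction. ∎

**Lemma 4.** Let $H$ be a digraph whose directed paths have at most $k$ vertices. Let $x$ be a source and $y$ a sink such that $x\not\le y$ and $H+xy$ is planar. Let $I$ be a set of pairs $(a,b)$ in which $a<y$ is a source and $b>x$ is a sink. Then $\dim(I)\le3k-2$.

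*Proof.* We use the following consequence of the Jordan curve theorem.

*Crossing principle.* Let $u_1,u_2,u_3,u_4$ be leaves, in this cyclic order, of a subtree of a plane graph. Let $P$ be a $u_1$–$u_3$ path and $Q$ a $u_2$–$u_4$ path. Then $P$ meets $Q$, or $P$ meets the tree path $u_2u_4$, or $Q$ meets the tree path $u_1u_3$.

Call the first coordinates of $I$ rows, and the second coordinates columns. Choose a tree of directed paths from the rows to $y$, and a tree of directed paths from $x$ to the columns. They are disjoint, and together with $xy$ they form a plane tree. Order the rows clockwise and the columns counterclockwise around it. The crossing principle, applied to directed paths $a\to b'$ and $a'\to b$, gives (1) for the relation $\le$.

By Lemma 3 it remains to bound the order $n$ of a standard example. Number it so that $b_1,\dots,b_n$ increase in the column order. Then $a_1,\dots,a_n$ decrease in the row order. Let $S_i$ be the tree path from $a_i$ to $y$, and $T_i$ the tree path from $x$ to $b_i$.

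**(C)** *Let $j$ be strictly between $i$ and $i'$. A directed path starting at $a_i$ that meets $S_{i'}$ also meets $S_j$. A directed path ending at $b_i$ that meets $T_{i'}$ also meets $T_j$.*

Suppose a directed path $P$ from $a_i$ to $z\in S_{i'}$ avoids $S_j$. Then $a_i,a_j,z,x$ are leaves of a subtree, in this cyclic order. Both $P$ and the tree path from $a_i$ to $z$ lie in $U(a_i)$. But $a_j$ and $x$ are joined by a path of vertices below $b_i$, and this path avoids $U(a_i)$. That contradicts the crossing principle. The second statement is dual.

Fix directed paths $W_i$ from $a_{i+1}$ to $b_i$, and $W_i'$ from $a_i$ to $b_{i+1}$. Suppose $n\ge3k-1$ and put $\mu=2k-1$.

If $i\le\mu-2$ and $W_i$ meets $S_\mu$ at $z$, then (C) gives $a_{i+1},\dots,a_\mu\le z$, whereas $a_i\not\le z$. So the interior vertex $z$ of $S_\mu$ determines $i$, and there are at most $k-2$ such $i$. In the same way, $T_\mu$ meets $W_i'$ for at most $k-2$ values $i\le\mu-2$, and meets $W_j$ for at most $k-2$ values $j>\mu$. We can therefore choose $i\le\mu-2$ and $\mu<j<n$ such that $W_i$ avoids $S_\mu$, while $W_i'$ and $W_j$ avoid $T_\mu$.

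Automatically, $W_j$ avoids $S_j$, $W_i$ avoids $T_{i+1}$, and $W'_i$ avoids $S_{i+1}$. So by (C):

* $W_j$ avoids $S_i,S_{i+1},T_i,T_{i+1}$;
* $W_i$ and $W'_i$ both avoid $S_{j+1}$ and $T_j$.

By the crossing principle, $W_j$ meets both $W_i$ and $W'_i$. The two meeting vertices are comparable, so $a_i\le b_i$ or $a_{i+1}\le b_{i+1}$. This is a contradiction. ∎

## 3. Reduction to a system of exits

### 3.1. Unfolding

The dimension of a poset is at most the maximum of $2$ and the dimensions of its components. So assume that $P$ is connected, and take $Q$ from (E2). Fix a minimal element $z$ of $Q$. For Theorem 2, take the lowest element of the diagram.

Put $V_{-1}=\{z\}$. For $i\ge0$, let $V_i$ be the up-set generated by $V_{i-1}$ if $i$ is even, and the down-set generated by it if $i$ is odd. Each $V_i$ is connected. Let $\lambda(u)$ be the least $i$ with $u\in V_i$. Then $\lambda$ is odd on minimal elements, even on maximal elements, and differs by at most $1$ on comparable elements.

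Split the (minimal, maximal) pairs according to the sign of $\lambda(a)-\lambda(b)$.

In a cycle with positive sign, $\lambda(a_{i+1})\le\lambda(b_i)+1\le\lambda(a_i)$. Hence all its pairs have $\lambda(b)=j$ and $\lambda(a)=j+1$ for one $j$. For these pairs, contract the down-set $V_{j-1}$ to a source $x_0$. This does not change reachability among the other vertices.

Likewise, in a cycle with negative sign all pairs have $\lambda(a)=j$ and $\lambda(b)=j+1$ for one $j\ge1$. For these, contract the up-set $V_{j-1}$, reverse all edges, and swap the coordinates of the pairs.

At the cost of a factor $2$, we have reached a **rooted instance**:

* $G$ is a plane digraph whose directed paths have at most $h$ vertices;
* $x_0$ is a source on its outer face, and $B=U(x_0)$;
* in each pair $(a,b)$, $a\notin B$ is a source and $b\in B\setminus\{x_0\}$ is a sink.

### 3.2. Pockets

Run a depth-first search from $x_0$ along directed edges. At each vertex, scan all incident edge-ends clockwise, starting after the entering edge. At $x_0$, start in the outer face. This gives a spanning tree $T$ of $G[B]$, and the scanning order is the *tour* around $T$. If $u\le u'$ in $B$, then $u'$ is finished no later than $u$.

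A *chord* is a non-tree edge of $G[B]$. Its head is finished before its tail end is scanned. Its fundamental circuit, called its *lens*, consists of two directed paths ending at its head. Its *span* is the part of the tour between its two ends, which is the part inside the lens. Spans are nested or disjoint.

A pair $(a,b)$ is *flanked* if $U(a)\cap B$ contains a sink visited before $b$ and a sink visited after $b$. The pairs lacking the first kind of sink contain no cycle, and neither do those lacking the second. We spend two colours on them and keep only the flanked pairs.

We define a tree of triples called *pockets*. The root pocket is $(x_0,\ B\setminus\{x_0\},\ \mathbb R^2\setminus\{x_0\})$.

Given a pocket $(v,M,Z)$, consider only the chords with head in $M$ and tail in $M\cup\{v\}$. Let $u\in M$ be the head of such a chord, and let $e$ be the first such chord entering $u$ in the tour. Let $Z'$ be the interior of the lens of $e$. Let $M'$ be the set of descendants of $u$ first visited after the head end of $e$. The triples $(u,M',Z')$ with $M'$ nonempty and inclusion-maximal are the *children* of the pocket.

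The spans show that $M'\subseteq Z'\subseteq Z$ and $Z'\cap B\subseteq M$. Moreover, $M'$ is an up-set. Indeed, an edge with tail in $M'$ cannot end on the lens, by acyclicity, so it ends inside the lens at a vertex finished before $u$.

For two children $(u',M',Z')$ and $(u'',M'',Z'')$ of one pocket,
$$M''\cap Z'\ne\emptyset\ \Longrightarrow\ Z''\subseteq Z'.\tag{3}$$
To see this, note that the span for $Z''$ begins with the tour of $M''$. A strictly smaller span meeting $M''$ would begin at a vertex of $M''\cup\{u''\}$, which is impossible for a different child.

Assign each pair $(a,b)$ to a pocket by starting at the root and moving to a child $(u,M',Z')$ for as long as $b\in M'$ and $a\in Z'$. After such a move $U(a)\subseteq Z'$, because the lens lies below $b$.

**Lemma 5.**

(a) Let $(u,M',Z')$ be a non-root pocket. If a cycle has $b_0\in M'$ and $a_0\notin Z'$, then no other $b_i$ lies in $Z'$, and $a_1\le u$.

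(b) If the pairs of a cycle are assigned to pockets whose depths have the same parity, then they are all assigned to the same pocket.

*Proof.* (a) For $i\ne1$ the connected set $U(a_i)$ avoids the lens, since $a_i\not\le b_0$. Also, if $U(a_i)\subseteq Z'$ then $b_i\in Z'$, since the pair is flanked.

Now $U(a_0)$ is outside $Z'$, so $b_{n-1}\notin Z'$. Continuing backwards gives $b_{n-1},\dots,b_1\notin Z'$. Thus $U(a_1)$ contains $b_0\in Z'$ but is not contained in $Z'$. So it meets the lens, and $a_1\le u$.

(b) Let $(a_i,b_i)$ be assigned to a deepest pocket $(u,M',Z')$ occurring in the cycle. We may assume that this pocket has a parent $(v,M,Z)$. Both $b_i$ and $b_{i-1}$ lie in $Z'\cap B\subseteq M$.

By (a), applied to the non-root pockets on the way to the parent, the pair $(a_{i-1},b_{i-1})$ moves at least as far as the parent. By parity it is assigned to a child $(u'',M'',Z'')$ of the parent, and $Z''\subseteq Z'$ by (3). Going around the cycle shows that all these pockets coincide. ∎

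At the cost of another factor $2$, it suffices to treat the pairs assigned to one pocket.

### 3.3. Exits, points and two orders

Fix a pocket $(v,M,Z)$. Keep the vertices in $Z\cup\{v\}$ and delete the edges entering $v$. The vertices reachable from $v$ are those of $M\cup\{v\}$, and the clockwise search from $v$ reproduces $T$ on them.

Delete the sets $M'$ of all children. For each assigned pair $(a,b)$, attach a new pendant sink as the first child of $b$. If $b$ was deleted with the child pocket $(u,M',Z')$, attach it to $u$ instead. Replace $b$ by this sink, which we call a *point*. By Lemma 5(a), cycles remain cycles.

From now on $B$ is the set of vertices reachable from $v$, and $A$ is the set of the other vertices. An *exit* is an edge from $A$ to $B$.

At any vertex, no edge to a child is now scanned after the head end of a chord. Neither is the tail end of a chord, since the two spans would cross. If some exits are scanned directly after the head end of a chord, subdivide that chord near its head and slide those exits to the new vertex. This preserves reachability among the old vertices, and gives:

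**(T)** At every vertex, the head ends of chords are scanned last.

Form $B^+$ from $G[B]$ by adding a short piece of each exit at its head, regarded as an edge directed *from* the head to a new leaf. Identify the exit with this leaf. Exits and points together are called *tips*. For an exit $x$ and a tip $y$, write $x\preceq y$ if $y$ is reachable in $B^+$ from the head of $x$. This relation is transitive, and $x\preceq x$.

Let $<_L$ order the tips as the clockwise search of $B^+$ visits them. Let $<_R$ be the reverse of their order in the counterclockwise search. Both orders run clockwise around their respective trees. Say that $x$ is *left of* $y$ if $x<_Ly$ and $x<_Ry$. Say that a tip $y$ *hides* a tip $x$ if $x$ is inside a circuit of $B^+$ whose vertices are all below $y$.

**Lemma 6.** A tip $y$ hides a tip $x$ if and only if $y<_Lx$ and $x<_Ry$.

*Proof.* A circuit is the sum modulo $2$ of the lenses of its chords. Hence, for either search, $y$ hides $x$ exactly when $x$ is inside the lens of a chord with head $u\le y$. By (T) and acyclicity, no tip hides itself.

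If $y$ hides $x$, then $y$ is visited before $u$ is finished. The tip $x$ is visited afterwards, since otherwise $u\le x$ and $x$ hides itself. So $y$ precedes $x$ in both searches, as required.

Suppose neither tip hides the other. Then both lie on the outer face of the subgraph formed by the vertices below $x$ or $y$. This subgraph contains their root paths in both trees. So both orders agree on $x,y$ with its outer boundary walk. ∎

The *row* of $a\in A$ is the set $X$ of exits whose tails lie in $U(a)$. Put
$$U(X)=\{z: x\preceq z\text{ for some }x\in X\}.$$
For a point $b$ we have $a\le b\iff b\in U(X)$, so we write pairs as $(X,b)$. A *component* is the set of exits leaving one connected component of $G[A]$. Let $\operatorname{ht}(x)\in\{2,\dots,h\}$ be the largest number of vertices on a directed path ending at the head of $x$, computed before the subdivisions.

We have the following properties.

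* **(A1)** If $x\preceq z$, and either $x<_Ly<_Lz$ or $z<_Ry<_Rx$, then $x\preceq y$.
* **(A2)** For rows $X,X'$, two exits of $X$ never alternate with two exits of $X'\setminus X$, in either order.
* **(A3)** Each row lies in one component. Two exits of one component never alternate with two of another. A tip hides all exits of a component or none. In particular, the two orders agree on a component.
* **(A4)** If $x\preceq z$ and $y$ hides $z$, then $x\preceq y$ or $y$ hides $x$.
* **(A5)** If $x\preceq y$ are exits, and $x\preceq b$, $y\not\preceq b$ for some point $b$, then $\operatorname{ht}(x)<\operatorname{ht}(y)$.

For (A1), the relevant search visits $z$, and hence $y$, after $x$ and before it finishes the head of $x$. For (A2), paths from $a'$ to exits outside $X$ avoid $U(a)$, and disjoint curves outside a plane tree cannot have alternating ends on it. The same fact gives (A3), together with the fact that $G[A]$ avoids all circuits of $B^+$. For (A4), a directed path from the head of $x$ to $z$ either meets the hiding circuit or stays inside it. In (A5), the original heads are comparable and distinct.

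These properties survive the deletion of tips. By reflection, every statement below has a *mirror* version, obtained by reversing and interchanging the two orders. **From now on, $<$, "before", "after" and "between" for tips refer to $<_L$.**

Let $l(X)$ and $r(X)$ be the first and last exits of $X$. By (A2):

**(In)** If some exit of $X'\setminus X$ is between $l(X)$ and $r(X)$, then all of $X'\setminus X$ lies between two consecutive exits of $X$. In particular, $l(X)\le l(X')$ and $r(X')\le r(X)$.

A pair $(X,b)$ is *regular* if $l(X)$ is left of $b$ and $b$ is left of $r(X)$. For any other pair, either all of $X$ is $<_Lb$, or all of $X$ is $>_Rb$, or $b$ hides $X$. In these three cases all points of $U(X)$ are respectively $<_Lb$, $>_Rb$, or hidden by $b$. So none of the three classes contains a cycle.

Consequently, if $D$ bounds the dimension of the regular pairs in every such system, then
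$$\dim(P)\le2\bigl(2+2(3+D)\bigr)=4D+16.\tag{4}$$

## 4. Cycles and jumps

All pairs are now regular. Write a cycle as
$$p_i=(X_i,q_{\pi(i)}),\qquad 1\le i\le n,$$
where $\pi$ is a cyclic permutation and $q_j\in U(X_i)\iff i=j$. A cycle always comes with a choice of exits $m_i\in X_i$ with $m_i\preceq q_i$. Note that $m_i\notin U(X_j)$ for $j\ne i$. The cycle *avoids* a set of exits if no $m_i$ belongs to that set. Put $l_i=l(X_i)$ and $r_i=r(X_i)$, and call $i\to\pi(i)$ a *step*.

**Lemma 7.** Suppose the rows of a set $I$ of pairs lie in one component $K$, and each meets a fixed final segment $E^+$ of $K$. Then $I$ has a $(3h+1)$-colouring in which no cycle avoiding $E^+$ is monochromatic.

*Proof.* Delete the other components of $G[A]$ and all chords whose lenses contain $K$. By regularity no point of $I$ hides $K$, so the deleted chords lie below no point of $I$.

The exits of $K$ now enter the outer boundary of what remains of $G[B]$, in the order $<_L$. Detach those of $E^+$ from their heads and extend them along this boundary to a new sink $y$ next to the root. Undo the subdivisions. Cycles avoiding $E^+$ remain cycles, and Lemma 4 applies with $k=h+1$. ∎

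**Lemma 8.** No point of a cycle hides one of its rows or points. The cycle can be numbered so that, for $i<j$, both $m_i,q_i$ are left of both $m_j,q_j$.

*Proof.* If $q_j$ hides $X_i$, it hides $q_{\pi(i)}$ by regularity. If it hides $q_i$ with $i\neq j$, it hides $X_i$ by (A4) and (A3). Following the cycle, $q_j$ would hide itself. This proves the first statement, and lets us number the points from left to right.

Let $i<j$. By (A1), $q_i<_Lm_j$. As $q_i$ does not hide $m_j$, it is left of $m_j$. Symmetrically, $m_i$ is left of $q_j$. Finally, $m_j<_Lm_i<_Lq_j$ would give $m_j\preceq m_i$, and $q_i<_Rm_j<_Rm_i$ would give $m_i\preceq m_j$. ∎

We always use this numbering. For each $j<n$ there is a step with $k\le j<\pi(k)$, and also a step with $\pi(k)\le j<k$.

A step $i\to j$ is a *left jump* if $m_j<_Ll_i$, and a *right jump* if $m_j>_Rr_i$.

**Lemma 9.**

(a) In a cycle with no right jump, every step $i\to j$ has $m_j<_Lr_i$.

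(b) The regular pairs have an $h$-colouring in which no cycle with a left jump is monochromatic.

(c) If no cycle in $I$ has a jump, then $\dim(I)\le3h+1$.

*Proof.* (a) Otherwise $x=r_i$ hides $X_j$. Suppose $x$ hides $X_k$, and let $k'=\pi(k)$. Then $q_{k'}>x>q_j$, so $m_{k'}>m_j>x$. Also $m_{k'}<_Rr_k<_Rx$. Hence $x$ hides $X_{k'}$. Eventually $x$ hides $X_i$, which contains $x$. This is impossible.

(b) Colour $(X,b)$ by the largest $\operatorname{ht}(x)$ over exits $x<l(X)$ with $x\preceq b$, or by $1$ if there are none. If $i\to j$ is a left jump, then $j<i$ and $p_i$ has colour at least $\operatorname{ht}(m_j)$.

Take $k\le j<\pi(k)$. Every exit $x$ counted for $p_k$ satisfies $x<m_j<q_{\pi(k)}$, so $x\preceq m_j$. By (A5), $p_k$ has colour less than $\operatorname{ht}(m_j)$.

(c) By (a) and (In), each step $i\to j$ has $l_i\le l_j$ and $r_j\le r_i$. So cycles are confined to sets of pairs with fixed $l$ and $r$, and all their exits $m_i$ precede $r$. Apply Lemma 7. ∎

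For an exit $w$, put
$$L(w)=\{z:w<_Lz,\ w\preceq z\},\qquad R(w)=\{z:z<_Rw,\ w\preceq z\}.$$
By (A1), $L(w)$ is an interval of tips starting just after $w$. If $w'\in L(w)$ is an exit, then $L(w')\subseteq L(w)$. If neither exit lies in the interval of the other, their intervals are disjoint.

Say that $w$ *captures* $(X,b)$ if $L(w)$ contains $b$ and every tip of $U(X)$ that is left of $b$.

**Lemma 10.**

(a) Suppose each pair of a cycle is captured by an exit from a family with pairwise disjoint intervals $L(w)$. Then all are captured by the same member of the family.

(b) Suppose a cycle has a left jump, and choose one, $i\to j$, with $j$ least. Then $m_j$ captures $p_i$. Moreover, there is $k\le j<\pi(k)$ such that $l_k=l_j$, $r_k=r_j$, and every exit of $X_k$ after $m_j$ belongs to $X_j$.

*Proof.* (a) If $k\le j<\pi(k)$, the interval for $p_k$ contains $q_k$ and $q_{\pi(k)}$, and hence $q_j$ and $q_{j+1}$. So all the points lie in one interval.

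(b) Follow the cycle from $j$ to the first index $k$ with $\pi(k)>j$. Each step $s\to s'$ on the way has $s'<j$, so it is not a left jump and $l_s<m_{s'}<m_j$. By induction and (In), all these rows lie between $l_j$ and $r_j$ inclusive.

If $k\ne j$, then $m_k<m_j<q_{\pi(k)}<r_k$, so (In) gives $l_k=l_j$ and $r_k=r_j$. Also, $X_k\setminus X_j$ lies in the gap of $X_j$ containing $m_k$, and so precedes $m_j$.

It remains to show that $m_j$ captures $p_i$. Clearly $q_j\in L(m_j)$. Suppose $z\in U(X_i)$ is left of $q_j$ but outside $L(m_j)$, so that $z<m_j$. Since $m_j$ is left of $m_i$, it does not hide $X_i$, and so it is left of all of $X_i$. Thus $z<_Rm_j$ would give $m_j\in U(X_i)$ by (A1). Hence $z$ hides $X_j$. But then $r_k=r_j<_Rz<_Rq_j<_Rq_{\pi(k)}$, contrary to regularity. ∎

### Proof of Theorem 2

Consider a rooted instance from Section 3.1. Deleting the contracted set from the diagram of $Q$ (or its dual) leaves a planar diagram with every neighbour of $x_0$ on its exterior face. So a set of pairs whose second coordinates have a common lower bound in $U(x_0)\setminus\{x_0\}$ has dimension at most $g=g(h)$.

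The pairs that are not flanked need two colours. Among the pairs not assigned to the root pocket, (3) confines cycles to pairs that pass through the same child $(u,M',Z')$ of the root. These have $u\le b$, so $g$ colours suffice.

In the root pocket, the irregular pairs need three colours. Split the regular pairs into three classes.

1. *Pairs captured by some exit.* Assign to each the first such exit. The intervals of these exits are pairwise disjoint. By Lemma 10(a), cycles are confined to pairs with the same exit. Its head is a common lower bound, so $g$ colours suffice.
2. *The mirror class.* Again $g$ colours suffice.
3. *The remaining pairs.* By Lemma 10(b) and its mirror, their cycles have no jumps. So $3h+1$ colours suffice.

Hence $\dim(P)\le2(3g+3h+6)$. The two bounds in (E3) give the theorem. ∎

## 5. Two layerings

We define a rooted tree of *left nodes*. Its root is a symbol $\bot$, regarded as preceding all tips, and $L(\bot)$ is the set of all tips. The other nodes are exits.

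Given a node $v$, call an exit $x\in L(v)$ *blocked* if there is a row $X^*$ with
$$x\notin X^*,\qquad X^*\cap L(x)\ne\emptyset,\qquad X^*\not\subseteq L(v).$$
The children of $v$ are the unblocked exits of $L(v)$ that do not lie in the interval of another unblocked exit of $L(v)$. Their intervals are disjoint, and every unblocked exit lies in $\{w\}\cup L(w)$ for some child $w$.

For a pair $(X,b)$ we make the following definitions.

* The *left node* of $X$, and of the pair, is the deepest node $v$ with $X\subseteq L(v)$. The *left parity* is the parity of the depth of $v$.
* An exit is *old* if it belongs to some row not contained in $L(v)$.
* A *left window* is a child $w$ of $v$ that captures the pair. It is unique if it exists. In that case $l(X),b\in L(w)$, and $r(X)$ is after $L(w)$.

The *left type* of the pair is the first of the following that applies.

* **O:** every exit of $X$ after $b$ is old.
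* **N:** there is no left window.
* **Z:** for the left window $w$, no tip of $U(X)\cap L(w)$ is after $b$.
* **S:** otherwise.

Right nodes, parities, windows and types are the mirror notions, defined with the intervals $R(w)$.

**Lemma 11.** Consider a cycle of constant left parity, and let $v$ be the left node of $X_i$.

(a) Every row $X_j$ that meets $L(v)$ is contained in $L(v)$.

(b) A step $i\to j$ has $m_j>v$. If also $m_j<r_i$, and in particular if $j<i$, then $X_j\subseteq L(v)$.

(c) If there is no right jump, all rows have the same left node.

*Proof.* For (a) and (b) we may assume $v\ne\bot$ and $j\ne i$. Since $v\preceq m_i$, we have $v\notin U(X_j)$.

(a) As $v$ is unblocked for its parent $u$, we have $X_j\subseteq L(u)$. By parity the node of $X_j$ is not $u$. So $X_j$ lies in the interval of a child of $u$, which must be $v$.

(b) We have $q_j\in L(v)$, so $m_j\le v$ would give $m_j\preceq v$. The rest follows from (a).

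(c) By Lemma 9(a) and part (b), each step keeps the node or moves to a descendant. ∎

**Lemma 12.** Consider a cycle of constant left parity and constant left type. If the type is N, there is no left jump. If the type is O or Z, there is a right jump.

*Proof.* Suppose the type is N and there is a left jump. Take $i,j,k$ from Lemma 10(b), and let $v$ be the node of $X_i$. By Lemma 11(b), $X_j\subseteq L(v)$.

The exit $m_j$ captures $p_i$, which has no window. So $m_j\notin\{w\}\cup L(w)$ for every child $w$ of $v$. It follows that $v$ is the node of $X_j$, and hence of $X_k$, and that $m_j$ is blocked.

Let $X^*$ block $m_j$. It has an exit $y\in L(m_j)$ and an exit outside $L(v)$, and it omits $m_j$. Any exit $x\in X_k$ after $q_{\pi(k)}$ belongs to $X_j$ and satisfies $m_j<y<q_{\pi(k)}<x$. By (A2), $x\in X^*$. Thus $p_k$ has type O, a contradiction.

Now suppose the type is O or Z and there is no right jump. Then all rows have the same node. The step $i\to n$ has $m_i<m_n<r_i$ and $m_n\notin X_i$, so by (In) the exit $m_n$ is not old. Since $m_n>q_{\pi(n)}$, the type is not O.

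If the type is Z, all pairs have the same window $w$ by Lemma 10(a). But $q_n\in U(X_n)\cap L(w)$ is after $q_{\pi(n)}$, a contradiction. ∎

**Lemma 13.** In a cycle with constant left and right parities and with both types S, all pairs have the same left window and the same right window.

*Proof.* By Lemma 10(a) it suffices to show that the nodes agree. Call an index $i$ *left-deep* if the interval of the left node of $X_i$ does not contain all rows of the cycle. Define *right-deep* symmetrically. We must show that there are no such indices.

We first prove that a left-deep index $i$ is right-deep. Let $v$ be its left node, and put
$$\Gamma=\{j:X_j\subseteq L(v)\}=\{j:m_j\in L(v)\}.$$
This is a proper interval of indices. Let $\gamma$ be its maximum. A step leaving $\Gamma$ goes to some $t$ with $q_t\in L(v)$, and $t>\gamma$ by Lemma 11(b). Since $m_\gamma\le m_{t-1}<q_t$, we get $t=\gamma+1$. So exactly one step leaves $\Gamma$, and exactly one enters it.

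Choose $k$ with $\pi(k)\le\gamma<k$, and put $q=q_{\pi(k)}$. The row $X_k$ is disjoint from $L(v)$, and $v\notin U(X_k)$. Also $q<q_{\gamma+1}\in L(v)$. So every exit of $X_k$ before $q$ is before $v$. In particular $l_k<v$, while $r_k$ is after $L(v)$.

Let $w'$ be the right window of $p_k$. As the right type is S, there are $x\in X_k$ and $z\in R(w')$ with $x\preceq z<_Rq$. By (A1), $x<_Rq$. Since $q$ does not hide $x$, we have $x<q$, and so $x<v$. As $x\not\preceq v$, (A1) gives $z<v$.

We claim that $z$ hides no row indexed by $\Gamma$. Otherwise, by Lemma 8, the indices of the hidden rows form a nonempty initial segment $\Gamma_0$ of $\Gamma$. Let $s\to t$ be a step entering $\Gamma_0$, and let $t'$ be the target of a step leaving $\Gamma_0$. Then $t<t'$ and $q_{t'}<_Rz<_Rq$, so $t<t'<\pi(k)\le\gamma$. Therefore $k\to\pi(k)$ is the unique step entering $\Gamma$, and $s\in\Gamma\setminus\Gamma_0$. But then $z<_Rl_s<_Rq_t<_Rq_{t'}$, a contradiction.

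So every $y\in X_i$ has $z<_Ry$. Also $l_k<y<r_k$, so $y$ does not hide $X_k$, and $y<_Rr_k$. Hence $X_i\subseteq R(w')$. Since $X_k\not\subseteq R(w')$, the index $i$ is right-deep.

By symmetry the two notions coincide, and we just say *deep*. By Lemma 11(b), a step $i\to j$ with $j<i$ preserves being deep. By its mirror, so does a step with $j>i$. Thus if one index is deep, all are.

However, choose $i$ above with $L(v)$ inclusion-maximal. The interval of the left node of $X_k$ strictly contains $L(v)$, so $k$ is not deep. Hence no index is deep. ∎

## 6. Rows in one component

Let $I$ be a set of pairs whose rows lie in one component. Keep only the exits of these rows and the points of $I$. Then no tip hides an exit. Let $E^+$ be the set of exits that are $>_L$ all points, $E^-$ the set of exits that are $<_R$ all points, and $E^0$ the set of remaining exits. Thus $E^-<E^0<E^+$.

An exit $x$ is *useful* if $x\preceq b$ for some point $b$. Since no exit is hidden, (A1) gives the following two facts.

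* **(B1)** If $x\le x'$ in $E^+$ and $x'$ is useful, then $x'\preceq x$. If $x\le x'$ in $E^-$ and $x$ is useful, then $x\preceq x'$.
* **(B2)** If $x<y<z$ are exits and $x,z\preceq b$, then $x\preceq y$ or $z\preceq y$.

Deleting exits that are not useful does not change the cycles.

**Lemma 14.** If every row meets both $E^-$ and $E^+$, then $\dim(I)\le14h+4$.

*Proof.* We remove six classes of pairs $(X,b)$ in turn.

*Class 1: $X$ has no useful exit in $E^+$.* Cycles in this class avoid $E^+$.

*Class 2: $X$ has no useful exit in $E^-$.* Cycles in this class avoid $E^-$.

Now delete the exits of $E^-\cup E^+$ that are not useful. Each remaining row still meets both sets, so the remaining pairs are still regular.

*Class 3: no $y\in E^0$ has $y\preceq b$.* Cycles in this class avoid $E^0$.

If pairs remain, choose one, $(X^*,b^*)$, with $r^*=r(X^*)$ as late as possible, and put $l^*=l(X^*)$. Choose $y^*\in E^0$ with $y^*\preceq b^*$. Then $l^*\not\preceq y^*$ and $r^*\not\preceq y^*$.

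*Class 4: $r^*\not\preceq b$.* By (B1), cycles in this class avoid $E^+$.

All remaining pairs have $r^*\preceq b$, and hence $l^*\not\preceq b$ by (B2).

*Class 5: $l(X)\ge l^*$.* By (B1), cycles in this class avoid $E^-$.

*Class 6: $l(X)<l^*$.* Here $l(X)<l^*<E^0<r(X)<r^*$. Two applications of (A2) give $X\cap E^0=X^*\cap E^0$. All these rows therefore agree on $E^0$, and cycles in this class avoid $E^0$.

By Lemma 7 and its mirror, classes 1, 2, 4 and 5 need at most $3h+1$ colours each.

By (B1), a cycle avoiding $E^0$ has $n=2$, $m_1\in E^-$ and $m_2\in E^+$. Since $l_2\not\preceq m_1$, we have $m_1<l_2$, which is a left jump. By Lemma 9(b), classes 3 and 6 need at most $h$ colours each. ∎

**Lemma 15.** If every row meets $E^+$, then $\dim(I)\le41h+11$.

*Proof.* The pairs whose rows have no useful exit in $E^+$ need $3h+1$ colours by Lemma 7. Remove them, and delete the exits of $E^+$ that are not useful. Construct the right layering afresh for the remaining system, and fix a right parity.

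Right types O and Z need $h$ colours each, by the mirror of Lemma 12 and by Lemma 9(b).

Cycles of right type N have no right jump. They avoid $E^+$, because a step $i\to j$ with $m_j\in E^+$ and $m_j<r_i$ would give $r_i\preceq m_j$ by (B1). So this type needs $3h+1$ colours.

Consider a cycle of right type S, and suppose $X_i$ has a right node $v$ other than the root. Then $v\in E^+$. For $j\ne i$ we have $r_j<v$, since otherwise $r_j\preceq v\preceq m_i$. By (B1), $r_j\in R(v)$, and the mirror of Lemma 11(a) gives $X_j\subseteq R(v)$. So all pairs of the cycle have the same right node, and hence the same right window.

For the pairs with a given right window $w'$, all points lie in $R(w')$, while each $l(X)$ precedes $R(w')$ in $<_R$. So Lemma 14 applies to them.

The total is $(3h+1)+2\bigl(2h+(3h+1)+(14h+4)\bigr)=41h+11$. ∎

## 7. Proof of Theorem 1

It remains to pass from a common window to a common component.

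**Lemma 16.** Let $I$ be a set of pairs of left type S with a common left window $w$. Let $I_0$ consist of those $(X,b)\in I$ for which no exit of $X\cap L(w)$ is after $b$.

(a) $\dim(I_0)\le h$.

(b) If a cycle in $I\setminus I_0$ has rows in different components, then it has a right jump, and $q_j$ is left of $l_j$ for some $j$.

*Proof.* (a) For $p=(X,b)\in I_0$, let $x_p$ be the last exit of $X$ such that $x_p\preceq z$ for some $z\in L(w)$ after $b$. It exists because the type is S. Colour $p$ by the largest $\operatorname{ht}(y)$ over exits $y>_Rx_p$ with $y\preceq b$, or by $1$ if there are none.

Consider a cycle in $I_0$ and its step $i\to n$. The exit $m_n$ is after $q_{\pi(n)}$, so it is after $L(w)$. Take $z\in L(w)$ after $q_n$ with $x_{p_i}\preceq z$. Since $l_n<z<m_n$, the tip $z$ does not hide $X_n$, and so $z<_Rm_n$. As $x_{p_i}\not\preceq m_n$, (A1) gives $x_{p_i}<_Rm_n$. Thus $p_i$ has colour at least $\operatorname{ht}(m_n)$.

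On the other hand, $m_n\le x_{p_n}$, as witnessed by $q_n$. So each $y$ counted for $p_n$ satisfies $q_{\pi(n)}<_Rm_n<_Ry$. By (A1) and (A5), $p_n$ has colour less than $\operatorname{ht}(m_n)$.

(b) Every row starts in $L(w)$ and ends after it. Let $K$ be the component of a row of the cycle with the latest first exit. If $(X,b)$ is a pair of the cycle with $X\not\subseteq K$, then by (A3), $K$ lies between two consecutive exits of $X$. The later of these is after $L(w)$. Since $X$ has an exit in $L(w)$ after $b$, the point $b$ precedes all of $K$.

Take a step $i\to j$ from a row outside $K$ to a row in $K$. Then $q_j$ precedes $K$, so it is left of $l_j$ by Lemma 8.

Take also a step $i'\to j'$ from a row in $K$ to a row outside $K$. Then $q_{j'}>l_{i'}>q_j$, so $m_{j'}>m_j$. As $K$ lies in a gap of $X_{j'}$, the exit $m_{j'}$ is after all of $K$. In particular $m_{j'}>r_{i'}$, and Lemma 9(a) gives a right jump. ∎

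We now colour all regular pairs. By Lemmas 12 and 9(b) and their mirrors, the pairs having left or right type O or Z need at most $8h$ colours: $h$ for each choice of side, type and parity.

Split the other pairs into four groups according to their two parities. Within a group there are four cases, according to the left and right types.

* **(N, N).** By Lemma 12, cycles have no jumps. By Lemma 9(c), $3h+1$ colours suffice.
* **(S, N).** Cycles have no right jump. By Lemmas 11(c) and 10(a), they are confined to pairs with a common left window. Spend $h$ colours on $I_0$. By Lemma 16(b), the remaining cycles are confined to components, where Lemma 15 applies. So $42h+11$ colours suffice.
* **(N, S).** By symmetry, $42h+11$ colours suffice.
* **(S, S).** By Lemma 13, cycles are confined to pairs with a common left window and a common right window. Spend $h$ colours on $I_0$. Because of the right window, every $l(X)$ is $<_R$ every point. So Lemma 16(b) confines the remaining cycles to components, where Lemma 14 applies. So $15h+4$ colours suffice.

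We may therefore take
$$D=8h+4(102h+27)=416h+108.$$
By (4), $\dim(P)\le1664h+448$. ∎

Together with the lower bound $2h-2$ of [JMW], this shows that the largest dimension of a poset of height $h$ with a planar cover graph is $\Theta(h)$.

## References

[BMT] H. S. Blake, P. Micek, W. T. Trotter, *Boolean dimension and dim-boundedness: Planar cover graph with a zero*, arXiv:2206.06942.

[GS] M. Gorsky, M. T. Seweryn, *Posets with k-outerplanar cover graphs have bounded dimension*, arXiv:2103.15920.

[JMW] G. Joret, P. Micek, V. Wiechert, *Planar posets have dimension at most linear in their height*, SIAM J. Discrete Math. 31 (2017), 2754–2790; arXiv:1612.07540.

[KMT] J. Kozik, P. Micek, W. T. Trotter, *Dimension is polynomial in height for posets with planar cover graphs*, arXiv:1907.00380.

[PD1] H. S. Blake, J. Hodor, P. Micek, M. T. Seweryn, W. T. Trotter, *Planarity and dimension I*, arXiv:2510.18603.

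[PD2] H. S. Blake, J. Hodor, P. Micek, M. T. Seweryn, W. T. Trotter, *Planarity and dimension II*, arXiv:2607.09294.

[ST] N. Streib, W. T. Trotter, *Dimension and height for posets with planar cover graphs*, European J. Combin. 35 (2014), 474–489.

[TM] W. T. Trotter, J. I. Moore, *The dimension of planar posets*, J. Combin. Theory Ser. B 22 (1977), 54–67.
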